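\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathcal{H}^{\tau}_{\infty}}
\DeclareMathOperator{\spt}{spt}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimp}{\dim_{\mathrm{P}}}
\newcommand{\dimBu}{\operatorname{\overline{dim}_{B}}}
\newcommand{\dimlocl}{\operatorname{\underline{dim}_{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Second moments and the Ekstr\"om--Persson conjecture]
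{Second moments and the Ekstr\"om--Persson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place balls of radii $k^{-\alpha}$ in $\R^d$ with independent centres of common
law $\mu$. Ekstr\"om and Persson conjectured a formula for the Hausdorff
dimension of the set of points covered infinitely often. J\"arvenp\"a\"a,
Myllyoja and Seuret proved that the formula is always a lower bound, and that
both this bound and the known upper bound are optimal. We give a short proof of
their theorem. It rests on one second moment estimate for a product of
independent random densities, which yields the general lower bound as well as
the counterexample to the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the theorem by which J\"arvenp\"a\"a,
Myllyoja and Seuret \cite{JMS} answered a conjecture of Ekstr\"om and Persson
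\cite{EP} on the dimension of random covering sets.

Our notation is that of \cite{JMS}. Open and closed balls in $\R^d$ are written
$B(x,r)$ and $\overline B(x,r)$. A set $A$ has diameter $|A|$ and open
$r$-neighbourhood $A(r)$, and $\mc P(A)$ consists of the Borel probability
measures whose support is a compact subset of $A$. The Hausdorff, packing and
upper box dimensions are $\dimh$, $\dimp$ and $\dimBu$, and the empty set has
dimension $0$. We put $t^+:=\max\{t,0\}$. The symbols $\lesssim$ and $\approx$
hide positive constants which do not depend on the point or the scale under
consideration.

\begin{definition}
Given $\mu\in\mc P(\R^d)$, equip $\Omega:=(\spt\mu)^{\N}$ with
$\Pb:=\mu^{\N}$. The \emph{random covering set} with positive radii
$\underline r=(r_k)_{k=1}^\infty$ is
\[
E_{\underline r}(\omega):=\limsup_{k\to\infty}B(\omega_k,r_k),\qquad\omega\in\Omega.
\]
When $r_k=k^{-\alpha}$ with $\alpha>0$, it is denoted by $E_\alpha(\omega)$. The
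dimension $\dimh E_\alpha(\omega)$ is almost surely constant by the zero-one
law, and this constant is called $f_\mu(\alpha)$.
\end{definition}

Such sets were first considered on the circle, by Borel \cite{Borel}, and the
problem of covering the whole circle was posed by Dvoretzky \cite{Dvoretzky} and
solved by Shepp \cite{Shepp}. For uniformly distributed centres, the dimension
was found by Jaffard \cite{Jaffard}, Fan and Wu \cite{FW} and Durand
\cite{Durand}. Ekstr\"om \cite{Ekstrom} has a short proof in this case, based on
a product decomposition of the underlying space. Sets other than balls are
treated in \cite{Persson,FJJS,EJJ}. For singular measures the multifractal
structure of $\mu$ enters, as Seuret \cite{Seuret} showed for Gibbs measures.

\begin{definition}
For $\mu\in\mc P(\R^d)$ and $t\ge0$, put
\[
\dimlocl\mu(x):=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
D_\mu(t):=\{x\in\spt\mu\mid\dimlocl\mu(x)\le t\}.
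\]
The \emph{Hausdorff and packing spectra} of $\mu$ are
$F_\mu(t):=\dimh D_\mu(t)$ and $H_\mu(t):=\dimp D_\mu(t)$.
\end{definition}

For a bounded nondecreasing function $G$ on $[0,\infty[$, let $\overline G$ be
the least nondecreasing $1$-Lipschitz function above $G$. Explicitly,
\begin{equation}\label{hull}
\overline G(z)=\sup_{t\ge0}\bigl(G(t)-(t-z)^+\bigr)
              =\sup_{t\ge z}\bigl(G(t)-t+z\bigr),
\end{equation}
because the middle expression is such a majorant and lies below every other one.

Ekstr\"om and Persson \cite{EP} proved that
$f_\mu(\alpha)\le\min\{\frac1\alpha,\overline H_\mu(\frac1\alpha)\}$ and
conjectured that $f_\mu(\alpha)=\overline F_\mu(\frac1\alpha)$.
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS} confirmed
this when $\frac1\alpha$ does not exceed the upper Hausdorff dimension of $\mu$.
The general answer is \cite[Theorem~1.6]{JMS}:

\begin{theorem}[J\"arvenp\"a\"a, Myllyoja, Seuret]\label{main}
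Let $\mu\in\mc P(\R^d)$ and $\alpha>0$. Then
\begin{equation}\label{bounds}
\overline F_\mu\Bigl(\frac1\alpha\Bigr)\le f_\mu(\alpha)\le
\min\Bigl\{\frac1\alpha,\overline H_\mu\Bigl(\frac1\alpha\Bigr)\Bigr\}.
\end{equation}
Both bounds are optimal.
\end{theorem}

We prove optimality in the following form. For every $d$ and $\alpha$ there is a
family of measures, all with the same two spectra, for which the bounds in
\eqref{bounds} differ and $f_\mu(\alpha)$ takes every value between them,
endpoints included. The endpoints are obtained in \cite[Section~4]{JMS}, and the
intermediate values are announced in \cite[Section~6.2]{JMS}.

In \cite{JMS}, the lower bound is reached through hitting probabilities. Certain
operators on compact sets are introduced, and a weak convergence argument,
together with a lemma from \cite{EJJ}, shows that their nonempty fixed points
meet the covering set. Fixed points are then produced from a full measure result
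of \cite{EP} by a change of exponent. Finally, hitting is converted into a
dimension estimate by intersecting with the independent random fractals of
\cite[Lemma~2.3]{JJKLSX}. The counterexample to the conjecture needs a separate
comparison argument and a computation from \cite{JJMS}. We replace all of these
steps by one criterion.

\begin{proposition}\label{criterion}
Let $\mu,\nu\in\mc P(\R^d)$, $K:=\spt\nu$ and $\tau>0$, and let $\underline r$
be a positive sequence. Suppose that a nonincreasing function
$g\colon\mathopen]0,\infty\mathclose[\to\mathopen]0,\infty\mathclose[$ satisfies
\begin{gather}
\sum_{k=1}^\infty g(r_k)\,\mu\bigl(B(x,\tfrac12r_k)\bigr)=\infty
\quad\text{for every }x\in K,\label{div}\\
W:=\iint\frac{1+g(|x-y|)}{|x-y|^\tau}\,d\nu(x)\,d\nu(y)<\infty,\label{energy}
\end{gather}
where the integrand is $\infty$ on the diagonal. Then
$\dimh(E_{\underline r}(\omega)\cap K)\ge\tau$ almost surely.
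\end{proposition}

For the proof, we give the $k$th ball the weight $g(r_k)$, add the weighted
indicator functions over a long block of indices, and divide the sum \emph{at
each point} by its expectation. The result has mean one everywhere on $K$, and
its covariance at $x$ and $y$ is at most a small multiple of $g(|x-y|)$. The
product of such functions over successive blocks obeys a similar bound, and the
Cauchy--Schwarz inequality finishes the argument. The choice $g(r)=r^{-\gamma}$
gives the lower bound in \eqref{bounds}.

The ingredients have a history. Second moments of products of independent
factors of mean one are the method of Billard \cite{Billard} and Kahane
\cite{Kahane85,Kahane87}. In covering problems it is applied to the
\emph{uncovered} set, most recently for general measures by Anttila and Myllyoja
\cite{AM}. Weighted sums over blocks of indices appear in
\cite{Persson,JJMS,JMS}, and products of densities in \cite{EJJ}. In
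\cite{JJMS,JMS} the bump on each ball is normalised by its integral, and the
sums are shown to converge weakly. The pointwise normalisation used here needs
no limit of measures, and it lets $\nu$ be singular with respect to $\mu$ at no
cost. Apart from textbook facts on dimensions and Kolmogorov's zero-one law, we
use only Frostman's lemma.

Proposition~\ref{criterion} is proved in Section~\ref{sec:densities}, the
inequalities \eqref{bounds} in Section~\ref{sec:bounds}, and their optimality in
Section~\ref{sec:optimal}. Section~\ref{sec:remarks} collects a few remarks.

\section{Random densities on compact sets}\label{sec:densities}

\subsection{Content and energy}

For $\tau>0$, let $\cont(A)$ be the infimum of $\sum_i|U_i|^\tau$ over all
countable covers of $A$ by nonempty bounded open sets. If $\cont(A)>0$ then
$\dimh A\ge\tau$, and if $\cont(A)=0$ then $\dimh A\le\tau$. The energy of a
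finite measure $\eta$ is $I_\tau(\eta):=\iint|x-y|^{-\tau}\,d\eta(x)\,d\eta(y)$.
The next lemma is standard; for part~i), compare \cite[Theorem~4.27]{MP}.

\begin{lemma}\label{content}
\begin{enumerate}
\item[i)] If $A$ is compact and $I_\tau(\eta)<\infty$, then
$\eta(A)^2\le\cont(A)\,I_\tau(\eta)$.
\item[ii)] If $K_1\supseteq K_2\supseteq\cdots$ are compact, then
$\cont(K_n)\to\cont(\bigcap_nK_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an open cover $(U_i)$ of $A$, let $V_i:=U_i\setminus\bigcup_{j<i}U_j$.
These sets are disjoint, so the Cauchy--Schwarz inequality gives
\[
\eta(A)^2\le\Bigl(\sum_i\eta(V_i)\Bigr)^2
\le\sum_i|U_i|^\tau\sum_i\frac{\eta(V_i)^2}{|U_i|^\tau}
\le\sum_i|U_i|^\tau\,I_\tau(\eta).
\]
For ii), an open cover of $\bigcap_nK_n$ covers $K_n$ for all large $n$.
\end{proof}

\subsection{The density of one block}

In this subsection and the next, the hypotheses of Proposition~\ref{criterion}
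are in force. We suppress $\omega$ in the notation for random objects.

\begin{lemma}\label{block}
For all $M,N\ge1$ there are a finite set $\Lambda$ of integers larger than $N$
and a bounded Borel function $\varphi\ge0$ on $\Omega\times K$ with the
following properties. It depends on $\omega$ only through
$(\omega_k)_{k\in\Lambda}$, it vanishes for
$x\notin\bigcup_{k\in\Lambda}B(\omega_k,\frac12r_k)$, and for distinct
$x,y\in K$,
\[
\E\,\varphi(x)=1\quad\text{and}\quad
\E\bigl(\varphi(x)\varphi(y)\bigr)\le1+\frac{g(|x-y|)}M.
\]
\end{lemma}

\begin{proof}
Write $B_k(x):=B(x,\frac12r_k)$. Since the balls are open, $x\mapsto\mu(B_k(x))$
is lower semicontinuous. So the sets
$\{x\mid\sum_{N<k\le N'}g(r_k)\mu(B_k(x))>M\}$ are open. They increase with
$N'$ and cover $K$ by \eqref{div}, hence one of them contains $K$. Let $\Lambda$
be the corresponding range of indices, and put
\[
m(x):=\sum_{k\in\Lambda}g(r_k)\mu(B_k(x))>M,\qquad
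\varphi(x):=\frac1{m(x)}\sum_{k\in\Lambda}g(r_k)\chi_{B_k(x)}(\omega_k).
\]
Only the second moment needs checking. Expand the product
$\varphi(x)\varphi(y)$. By independence, the terms with two different indices
contribute at most $1$ to its expectation, and therefore
\[
\E\bigl(\varphi(x)\varphi(y)\bigr)\le
1+\frac1{m(x)m(y)}\sum_{k\in\Lambda}g(r_k)^2\mu\bigl(B_k(x)\cap B_k(y)\bigr).
\]
A term of this sum is zero unless $|x-y|<r_k$, in which case
$g(r_k)\le g(|x-y|)$. Thus the sum is at most $g(|x-y|)\,m(x)$.
\end{proof}

\subsection{Multiplying the densities}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $\Phi_0:=1$. Once the bounded function $\Phi_{n-1}$ is defined, apply
Lemma~\ref{block} with $M=2^n\sup_{\Omega\times K}\Phi_{n-1}^2$ and with $N$
beyond all earlier blocks. This gives a deterministic block $\Lambda_n$ and a
function $\varphi_n$ independent of $\Phi_{n-1}$. Put
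$\Phi_n:=\Phi_{n-1}\varphi_n$. Then $\E\,\Phi_n(x)=1$ and, for $x\ne y$,
\begin{align*}
\E\bigl(\Phi_n(x)\Phi_n(y)\bigr)
&\le\E\bigl(\Phi_{n-1}(x)\Phi_{n-1}(y)\bigr)\Bigl(1+\frac{g(|x-y|)}M\Bigr)\\
&\le\E\bigl(\Phi_{n-1}(x)\Phi_{n-1}(y)\bigr)+2^{-n}g(|x-y|).
\end{align*}
By induction, $\E(\Phi_n(x)\Phi_n(y))\le1+g(|x-y|)$. The diagonal is
$\nu\times\nu$-null by \eqref{energy}. Hence, by Fubini's theorem, the random
measures $\nu_n:=\Phi_n\,d\nu$ satisfy
\begin{equation}\label{moments}
\E\,\nu_n(K)=1\quad\text{and}\quad\E\,I_\tau(\nu_n)\le W.
\end{equation}

Consider the random compact sets
\[
A_n:=K\cap\bigcup_{k\in\Lambda_n}\overline B(\omega_k,\tfrac12r_k)
\quad\text{and}\quad K_n:=A_1\cap\dots\cap A_n.
\]
Any intersection of sets $A_n$ has a closed graph in the compact space
$\Omega\times K$, so its inclusion in a given open set is an open condition on
$\omega$. Its content is therefore upper semicontinuous in $\omega$, and in
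particular measurable.

The measure $\nu_n$ is concentrated on $K_n$. By \eqref{moments},
Lemma~\ref{content}.i) and the Cauchy--Schwarz inequality,
\[
1=\bigl(\E\,\nu_n(K_n)\bigr)^2
\le\Bigl(\E\sqrt{\cont(K_n)\,I_\tau(\nu_n)}\Bigr)^2\le W\,\E\,\cont(K_n).
\]
Lemma~\ref{content}.ii) and bounded convergence yield
$\E\,\cont(\bigcap_nA_n)\ge1/W>0$. Consequently, the tail event
\[
\Bigl\{\cont\Bigl(\bigcap_{n\ge j}A_n\Bigr)>0\text{ for some }j\Bigr\}
\]
has positive probability, and so it has probability one. As the blocks are
disjoint, $\bigcap_{n\ge j}A_n\subseteq E_{\underline r}(\omega)\cap K$ for
every $j$.
\end{proof}

\subsection{An upper estimate for intersections}

All our upper bounds come from the usual first moment argument.

\begin{lemma}\label{first}
Let $A\subseteq\R^d$ and $c\in\R$ be such that $\mu(A(r))\lesssim r^c$ for
$0<r\le1$. Then $\dimh(E_\alpha(\omega)\cap A)\le(\frac1\alpha-c)^+$ almost
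surely.
\end{lemma}

\begin{proof}
Let $\tau>(\frac1\alpha-c)^+$. The ball $B(\omega_k,k^{-\alpha})$ meets $A$ with
probability $\mu(A(k^{-\alpha}))$. So the sum of $k^{-\alpha\tau}$ over the
balls meeting $A$ has expectation $\lesssim\sum_kk^{-\alpha(c+\tau)}<\infty$,
and it is almost surely finite. Every tail of this sequence of balls covers
$E_\alpha(\omega)\cap A$, whence $\cont(E_\alpha(\omega)\cap A)=0$.
\end{proof}

\section{Proof of the bounds \eqref{bounds} in Theorem~\ref{main}}\label{sec:bounds}

\subsection{The lower bound}

We prove a localised statement, which contains \cite[Theorem~3.1]{JMS}.

\begin{theorem}\label{local}
Let $\mu\in\mc P(\R^d)$ and $t>0$, and let $A\subseteq D_\mu(t)$ be analytic.
Almost surely, for all $\alpha>0$ with $\frac1\alpha\le t$,
\[
\dimh(E_\alpha(\omega)\cap A)\ge\dimh A-t+\frac1\alpha.
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{local} implies the lower bound in \eqref{bounds}]
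The set
\[
D_\mu(t)=\bigcap_{n=1}^\infty\bigcup_{0<r<1/n}\{x\mid\mu(B(x,r))>r^{t+1/n}\}
\]
is a $G_\delta$ set. Taking $A=D_\mu(t)$, we get
$f_\mu(\alpha)\ge F_\mu(t)-t+\frac1\alpha$ for every $t\ge\frac1\alpha$. Now use
\eqref{hull}.
\end{proof}

We need Frostman's lemma in the following form: if $A\subseteq\R^d$ is analytic
and $0<\sigma<\dimh A$, then $I_\sigma(\nu)<\infty$ for some $\nu\in\mc P(A)$.
See \cite[Chapter~8]{Mattila} for Borel sets, which suffice for
Theorem~\ref{main}, and \cite{Davies} for the passage to analytic sets.

\begin{proof}[Proof of Theorem~\ref{local}]
The sets $E_\alpha(\omega)$ shrink as $\alpha$ grows, so by approximating
$\alpha$ from above by rationals it is enough to treat a fixed $\alpha$. Let
$0<\tau<\dimh A-t+\frac1\alpha$, and choose $\gamma>t-\frac1\alpha\ge0$ with
$\tau+\gamma<\dimh A$. Frostman's lemma provides $\nu\in\mc P(A)$ with
$I_{\tau+\gamma}(\nu)<\infty$, so \eqref{energy} holds with $g(r):=r^{-\gamma}$.

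Let $x\in\spt\nu$ and $0<r<\frac12$. Keeping only the indices with
$\frac12k^{-\alpha}\ge r$, we find that
\[
\sum_{k=1}^\infty k^{\alpha\gamma}\mu\bigl(B(x,\tfrac12k^{-\alpha})\bigr)
\ge\mu(B(x,r))\sum_{k\le(2r)^{-1/\alpha}}k^{\alpha\gamma}
\gtrsim\frac{\mu(B(x,r))}{r^{\gamma+1/\alpha}}.
\]
The right-hand side is unbounded as $r\to0$, because
$\dimlocl\mu(x)\le t<\gamma+\frac1\alpha$. This is \eqref{div}. By
Proposition~\ref{criterion}, $\dimh(E_\alpha(\omega)\cap A)\ge\tau$ almost
surely, and we let $\tau$ increase along a sequence.
\end{proof}

\subsection{The upper bound}

This part of Theorem~\ref{main} is due to Ekstr\"om and Persson \cite{EP}, and
we prove it for completeness. Recall that a set of packing dimension less than
$\sigma$ is a countable union of bounded sets of upper box dimension less than
$\sigma$ \cite[Chapter~5]{Mattila}.

\begin{proof}[Proof of the upper bound in \eqref{bounds}]
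Lemma~\ref{first} with $A=\R^d$ and $c=0$ gives $f_\mu(\alpha)\le\frac1\alpha$.
Let $h:=\overline H_\mu(\frac1\alpha)$ and $\varepsilon>0$. Put
$t_i:=\frac1\alpha+i\varepsilon$ and fix an integer $N\ge d/\varepsilon$. The
support of $\mu$, which contains $E_\alpha(\omega)$, is the union of
$D_\mu(t_0)$ and the layers
\[
L_i:=D_\mu(t_{i+1})\setminus D_\mu(t_i)\quad(0\le i<N),\qquad
L_N:=\spt\mu\setminus D_\mu(t_N).
\]
We have $\dimh D_\mu(t_0)\le h$ and $\dimp L_i\le h+(i+1)\varepsilon$. The
latter follows from \eqref{hull} if $i<N$, and from $d\le N\varepsilon$ if
$i=N$. Moreover, $\sup_{r>0}r^{-t_i}\mu(B(x,r))<\infty$ for each $x\in L_i$.
Hence $L_i$ is a countable union of sets $A$ on which this supremum is bounded
and which satisfy $\dimBu A<h+(i+2)\varepsilon$.

For $0<r\le1$, such a set $A$ is covered by $\lesssim r^{-h-(i+2)\varepsilon}$
balls of radius $r$ centred in $A$, and the doubled balls cover $A(r)$. Thus
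\[
\mu(A(r))\lesssim r^{t_i-h-(i+2)\varepsilon}=r^{1/\alpha-h-2\varepsilon}.
\]
By Lemma~\ref{first}, $\dimh(E_\alpha(\omega)\cap A)\le h+2\varepsilon$ almost
surely. Countable stability gives $f_\mu(\alpha)\le h+2\varepsilon$, and
$\varepsilon$ was arbitrary.
\end{proof}

\section{Optimality of the bounds \eqref{bounds} in Theorem~\ref{main}}\label{sec:optimal}

We put atoms in the gaps of a Cantor set whose Hausdorff and packing dimensions
differ. This construction is taken from \cite[Section~4]{JMS}, and a
self-similar precursor appears in \cite{EP}. We choose the weights so that one
computation covers both bounds. The measures live on a line, so they serve in
every $\R^d$.

\subsection{A family of measures $\zeta_v$ with common spectra}

Fix $0<s<u<1$ and $b>u$. Let $\ell_0:=1$, and let the ratios
$\ell_{n+1}/\ell_n$ equal $2^{-1/s}$ and $2^{-1/u}$ in alternating runs. Define
$\kappa_n\in[s,u]$ by $2^{-n}=\ell_n^{\kappa_n}$ (and $\kappa_0:=s$), and make
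the runs so long that
\[
\liminf_{n\to\infty}\kappa_n=s\quad\text{and}\quad\limsup_{n\to\infty}\kappa_n=u.
\]
Starting from $[0,1]$, remove a central open gap from each interval of level
$n$, leaving two intervals of level $n+1$ and length $\ell_{n+1}$. Let $C$ be
the resulting Cantor set, and let $\theta\in\mc P(C)$ give mass $2^{-n}$ to each
interval of level $n$.

For $v\in[s,u]$, put
\[
p_n:=\min\{2^n\ell_n^{\,b},\ell_n^{\,b-v}\}=\ell_n^{\,b-\min\{\kappa_n,v\}}.
\]
Both sequences in the first minimum have consecutive ratios in
$[2^{-b/s},2^{1-b/u}]$, and hence so does $(p_n)$. Since $b>u$, it follows that
$p_{n+1}\approx p_n\approx\sum_{j\ge n}p_j$. Let $\zeta_v$ be the probability
measure which gives mass proportional to $2^{-n}p_n$ to the midpoint of each
interval of level $n$, for all $n\ge0$. Its support is $C\cup Z$, where $Z$ is
the countable set of midpoints. The measure $\zeta_u$ is the counterexample of
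\cite[Section~4.3]{JMS}.

\begin{lemma}\label{balls}
If $x\in C$ and $\ell_{n+1}<r\le\ell_n$, then
\[
\theta(B(x,r))\approx2^{-n},\qquad\zeta_v(B(x,r))\approx2^{-n}p_n,\qquad
\zeta_v(C(r))\lesssim p_n.
\]
\end{lemma}

\begin{proof}
An interval of level $j$ has $\zeta_v$-measure
$\approx2^{-j}\sum_{i\ge j}p_i\approx2^{-j}p_j$. The ball $B(x,r)$ contains the
interval of level $n+1$ around $x$, which gives the lower estimates.

A midpoint of level $i$ is at distance at least $\delta\ell_i$ from $C$, where
$\delta:=\frac12-2^{-1/u}>0$. Fix an integer $n_0$ with $2^{-n_0/u}\le\delta$
and let $j:=(n-n_0)^+$. For $i<j$ we have $r\le\delta\ell_i$, so $B(x,r)$
contains no midpoint of level less than $j$. Any two intervals of level $j$ are
separated by such a midpoint. Therefore $B(x,r)\cap(C\cup Z)$ lies in a single
interval of level $j$. This gives the upper estimates, the last one on summing
over the $2^j$ intervals of level $j$.
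\end{proof}

By Lemma~\ref{balls}, the lower and upper local dimensions of $\theta$ are $s$
and $u$ at every point of $C$. Hence $\dimh C=s$ and $\dimp C=u$
\cite[Proposition~2.3]{Falconer}. Since
$2^{-n}p_n=\ell_n^{\,b+(\kappa_n-v)^+}$ and $v\ge s$, the lemma also shows that
$\dimlocl\zeta_v=b$ on $C$. On $Z$ the local dimension is $0$. Thus
$D_{\zeta_v}(t)=Z$ for $t<b$ and $D_{\zeta_v}(t)=C\cup Z$ for $t\ge b$. In
particular, the spectra do not depend on $v$, and
\begin{equation}\label{spectra}
\overline F_{\zeta_v}(t)=\min\{s,(t-b+s)^+\},\qquad
\overline H_{\zeta_v}(t)=\min\{u,(t-b+u)^+\}.
\end{equation}

\subsection{The measures $\zeta_v$ realise both bounds in \eqref{bounds}}

\begin{proposition}\label{example}
For all $v\in[s,u]$ and $\alpha>0$,
\[
f_{\zeta_v}(\alpha)=\min\Bigl\{s,\Bigl(\frac1\alpha-b+v\Bigr)^+\Bigr\}.
\]
\end{proposition}

\begin{proof}
We have $E_\alpha(\omega)\subseteq C\cup Z$, and $\zeta_v(C(r))\lesssim r^{b-v}$
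by Lemma~\ref{balls}. So the upper estimate follows from $\dimh C=s$ and
Lemma~\ref{first}.

For the lower estimate, let $0<\tau<\sigma<\min\{s,\frac1\alpha-b+v\}$. We apply
Proposition~\ref{criterion} with $\mu=\zeta_v$, $\nu=\theta$ and
\[
g(r):=2^n\ell_n^\sigma\ \text{ for }\ell_{n+1}<r\le\ell_n,\qquad
g(r):=1\ \text{ for }r>1.
\]
As $\sigma<s$, the numbers $2^n\ell_n^\sigma$ increase with $n$. Hence $g$ is
nonincreasing and $g\ge1$. The measure $\theta$ has no atoms, and by
Lemma~\ref{balls} the pairs with $\ell_{n+1}<|x-y|\le\ell_n$ have
$\theta\times\theta$-measure $\lesssim2^{-n}$. So
$W\lesssim\sum_n\ell_n^{\sigma-\tau}<\infty$, which is \eqref{energy}.

For large $n$, there are $\approx\ell_n^{-1/\alpha}$ indices $k$ with
$\ell_{n+1}<k^{-\alpha}\le\ell_n$. At any $x\in C$, their total contribution to
the series in \eqref{div} is
\[
\approx\ell_n^{-1/\alpha}\cdot2^n\ell_n^\sigma\cdot2^{-n}p_n
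=\ell_n^{\,\sigma-1/\alpha+b-\min\{\kappa_n,v\}}.
\]
Along a subsequence with $\kappa_n\to u$, the exponent tends to
$\sigma-\frac1\alpha+b-v<0$. Thus \eqref{div} holds, and
$f_{\zeta_v}(\alpha)\ge\tau$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{main}]
Given $\alpha>0$, pick $0<a<\min\{\frac13,\frac1{2\alpha}\}$ and take $s=2a$,
$u=3a$ and $b=\frac1\alpha+a$. By \eqref{spectra} and
Proposition~\ref{example}, for every $v\in[2a,3a]$,
\[
\overline F_{\zeta_v}\Bigl(\frac1\alpha\Bigr)=a,\qquad
f_{\zeta_v}(\alpha)=v-a,\qquad
\overline H_{\zeta_v}\Bigl(\frac1\alpha\Bigr)=2a<\frac1\alpha.
\]
As $v$ runs through $[2a,3a]$, the dimension runs from the lower bound in
\eqref{bounds} to the upper one. The Ekstr\"om--Persson conjecture fails for
every $v>2a$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ Proposition~\ref{criterion} does not require the centres to have a
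common law. If they are independent and $\omega_k$ has law $\mu_k$, supported in
a fixed compact set, the same proof applies with $\mu_k$ in the $k$th term of
\eqref{div}.

\medskip
$\bullet$ The hitting operators of \cite{JMS} also give a necessary and
sufficient condition for a covering set to meet a given compact set. That result
is not part of Theorem~\ref{main}, and we have not reproved it.

\medskip
$\bullet$ By Section~\ref{sec:optimal}, the two spectra do not determine
$f_\mu(\alpha)$, whereas Proposition~\ref{criterion} gives the exact value for
all the measures $\zeta_v$. We do not know whether it does so for every $\mu$,
after optimising over $\nu$ and $g$.

\begin{thebibliography}{99}

\bibitem{AM} R. Anttila and M. Myllyoja, Dvoretzky covering problem for general
measures, preprint (2026), arXiv:2601.11470.

\bibitem{Billard} P. Billard, S\'eries de Fourier al\'eatoirement born\'ees,
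continues, uniform\'ement convergentes, \textit{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{82} (1965), 131--179.

\bibitem{Borel} E. Borel, Sur les s\'eries de Taylor, \textit{Acta Math.}
\textbf{21} (1897), 243--247.

\bibitem{Davies} R. O. Davies, Subsets of finite measure in analytic sets,
\textit{Indag. Math.} \textbf{14} (1952), 488--489.

\bibitem{Durand} A. Durand, On randomly placed arcs on the circle, in
\textit{Recent developments in fractals and related fields}, Birkh\"auser,
Boston, 2010, 343--351.

\bibitem{Dvoretzky} A. Dvoretzky, On covering a circle by randomly placed arcs,
\textit{Proc. Nat. Acad. Sci. U.S.A.} \textbf{42} (1956), 199--203.

\bibitem{Ekstrom} F. Ekstr\"om, Dimension of random limsup sets,
\textit{Amer. Math. Monthly} \textbf{126} (2019), 816--824.

\bibitem{EJJ} F. Ekstr\"om, E. J\"arvenp\"a\"a and M. J\"arvenp\"a\"a, Hausdorff
dimension of limsup sets of rectangles in the Heisenberg group,
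\textit{Math. Scand.} \textbf{126} (2020), 229--255.

\bibitem{EP} F. Ekstr\"om and T. Persson, Hausdorff dimension of random limsup
sets, \textit{J. London Math. Soc. (2)} \textbf{98} (2018), 661--686.

\bibitem{Falconer} K. Falconer, Techniques in Fractal Geometry, John Wiley \&
Sons, Chichester, 1997.

\bibitem{FW} A.-H. Fan and J. Wu, On the covering by small random intervals,
\textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{40} (2004), 125--131.

\bibitem{FJJS} D.-J. Feng, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and
V. Suomala, Dimensions of random covering sets in Riemann manifolds,
\textit{Ann. Probab.} \textbf{46} (2018), 1542--1596.

\bibitem{Jaffard} S. Jaffard, On lacunary wavelet series,
\textit{Ann. Appl. Probab.} \textbf{10} (2000), 313--329.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li,
V. Suomala and Y. Xiao, Hitting probabilities of random covering sets in tori
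and metric spaces, \textit{Electron. J. Probab.} \textbf{22} (2017), paper no.~1.

\bibitem{JJMS} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Myllyoja and
\"O. Stenflo, The Ekstr\"om--Persson conjecture regarding random covering sets,
\textit{J. London Math. Soc.} \textbf{111} (2025), paper no.~e70058.

\bibitem{JMS} E. J\"arvenp\"a\"a, M. Myllyoja and S. Seuret, Hitting
probabilities and the Ekstr\"om--Persson conjecture, preprint (2025),
arXiv:2506.10448.

\bibitem{Kahane85} J.-P. Kahane, Some Random Series of Functions, 2nd ed.,
Cambridge University Press, Cambridge, 1985.

\bibitem{Kahane87} J.-P. Kahane, Positive martingales and random measures,
\textit{Chinese Ann. Math. Ser. B} \textbf{8} (1987), 1--12.

\bibitem{Mattila} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces,
Cambridge University Press, Cambridge, 1995.

\bibitem{MP} P. M\"orters and Y. Peres, Brownian Motion, Cambridge University
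Press, Cambridge, 2010.

\bibitem{Persson} T. Persson, A note on random coverings of tori,
\textit{Bull. Lond. Math. Soc.} \textbf{47} (2015), 7--12.

\bibitem{Seuret} S. Seuret, Inhomogeneous random coverings of topological Markov
shifts, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{165} (2018),
341--357.

\bibitem{Shepp} L. Shepp, Covering the circle with random arcs,
\textit{Israel J. Math.} \textbf{11} (1972), 328--345.

\end{thebibliography}
\end{document}
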